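# Local and global low-regularity theory for the periodic Schrödinger equation with a point nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $i\partial_t\psi+\partial_x^2\psi=\mu|\psi|^{2m}\psi$ on the circle, where $\mu$ is a Dirac mass or any distribution with bounded Fourier coefficients. We prove local well-posedness in $H^s$ for $\frac12-\frac1{2m}<s<\frac32$. For a Dirac mass, the lower threshold is optimal for smooth dependence on the data. For the defocusing cubic point nonlinearity, we prove global well-posedness for data of any size when $s>\frac13$. For every power and every nonnegative measure $\mu$, we construct the Gibbs dynamics. The proofs combine an arithmetic trace estimate with an almost conservation law built from the time autocorrelation of the solution.

## 1. Introduction

In many models of wave propagation the medium is linear except at a defect or in a thin layer. On the circle $\mathbb T=\mathbb R/2\pi\mathbb Z$ this leads to

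$$i\partial_t\psi+\partial_x^2\psi=\mu(x)|\psi|^{2m}\psi,\qquad \psi(0)=\psi_0, \tag{NLS}$$

where $m\in\mathbb N^*$ and $\mu$ is singular. The main example is a Dirac mass, for which the nonlinearity depends only on $\psi(t,0)$.

Scaling suggests well-posedness above
$$s_c=\frac12-\frac1{2m}.$$
However, an element of $H^s$ has no point values when $s\le\frac12$. On the line, waves leave the defect and the resulting local smoothing removes this difficulty. On the circle they return infinitely often, and well-posedness for $s\le \frac12$ has, to our knowledge, remained open.

This work has two goals.

- We construct local solutions in the whole subcritical range below $H^{3/2}$.
- We construct global solutions at regularities where $\psi(t,0)$ is not defined at fixed time.

### 1.1. Main results

We write $\psi=\sum_n a_ne^{inx}$ and $\|\psi\|_{H^s}^2=\sum_n\langle n\rangle^{2s}|a_n|^2$. The projection onto $|n|\le R$ is $P_R$, and $\delta=\sum_ne^{inx}$ is the Dirac mass.

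#### 1.1.1. Local well-posedness

**Assumption A.** The distribution $\mu=\sum_n\mu_ne^{inx}$ satisfies $\|\mu\|:=\sup_n|\mu_n|<\infty$.

Every finite measure satisfies this assumption. A *solution* on an interval $I$ is an element of $C(I;H^s)\cap\mathcal Z^s_{\rm loc}(I)$ that solves (NLS) in distributions. The space $\mathcal Z^s$ is defined in Section 2.2. The nonlinearity is the limit of $\mu|P_R\psi|^{2m}P_R\psi$ as $R\to\infty$. For $\mu=\delta$ it equals $\delta|q|^{2m}q$, where $q=\lim_R P_R\psi(\cdot,0)$ in $L^{4m}_{\rm loc}$.

**Theorem 1.1.** *Let Assumption A hold. Let $s_c<s<\frac32$, and let $s_0\le s$ satisfy $s_c<s_0<\frac12$.*

1. *Each $\psi_0\in H^s$ generates a unique maximal solution, which depends real-analytically on $\psi_0$. It exists at least for $|t|\le c(1+\|\mu\|\,\|\psi_0\|_{H^{s_0}}^{2m})^{-C}$.*
2. *On compact subintervals of its lifespan, it is the limit in $C_tH^s$ of the Galerkin approximations. It is also the limit of the solutions with coefficients $\mu^j$, whenever $\sup_j\|\mu^j\|<\infty$ and $\mu^j\to\mu$ in distributions.*
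3. *If $\mu$ is real, the mass is conserved. If also $s\ge1$, so is the energy $\sum n^2|a_n|^2+U(\psi)$, where $U(\psi)=\frac1{2\pi(m+1)}\langle\mu,|\psi|^{2m+2}\rangle$.*

**Theorem 1.2.** *Let $\mu=\kappa\delta$ with $\kappa\ne0$, and let $t\neq0$. Suppose that $s<s_c$, or that $m=1$ and $s=0$. Then $\psi_0\mapsto\psi(t)$ has no $C^{2m+1}$ extension from a neighbourhood of $0$ in $H^s$ to $H^s$.*

#### 1.1.2. Global solutions

**Theorem 1.3.** *Let $m=1$, $\mu=\kappa\delta$ with $\kappa>0$, and $\frac13<s<\frac32$. Then all solutions of (NLS) in $H^s$ are global. For $s<\frac12$, their $H^s$ norms grow at most polynomially.*

Let $\mathsf g$ be the law of $\sum_n\langle n\rangle^{-1}\xi_ne^{inx}$, where the $\xi_n$ are independent standard complex Gaussians. It is carried by $H^s$ exactly when $s<\frac12$.

**Theorem 1.4.** *Let $m\in\mathbb N^*$, let $\mu$ be a finite nonnegative measure, and let $\rho=Z^{-1}e^{-U}\mathsf g$. For $\rho$-almost every datum the solution is global, and the flow preserves $\rho$.*

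**Remark 1.5.** We do not treat the endpoint $s=s_c$ for $m\ge2$, or global existence for $0<s\le\frac13$. Theorem 1.2 excludes smooth dependence but not continuous dependence.

### 1.2. State of the art on concentrated nonlinearities

On the line, the point model was studied by Adami and Teta [1]. It was obtained as a limit of regular equations in [6]. Harrop-Griffiths, Killip and Vişan [11] proved global well-posedness and scattering in $L^2$ for the defocusing cubic case. Nonlinearities carried by hypersurfaces are considered in [7].

The closest earlier work is that of Lee and Rout [14], who developed the solution theory on the circle. They obtain global solutions in $H^1$, and also solutions below the energy space. As far as we know, all previous periodic results require $s>\frac12$. In the cubic case, Theorem 1.1 lowers the local threshold to $0$ and Theorem 1.3 lowers the global threshold from $1$ to $\frac13$.

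Buffe, Duca and Robert [5] treat an external potential $u(t)\mu(x)$ with $u\in L^2$ and $|\mu_n|\lesssim\langle n\rangle^{-s}$, $s>0$. Their hypothesis excludes the Dirac mass, and their nonlinearity has constant coefficient.

### 1.3. Techniques and scheme of the work

#### 1.3.1. The local theory

We start from the key idea of [5]. The interaction with a singular coefficient is measured in $\ell^1$ of the space frequencies and $L^2$ of the time frequency. It is then estimated with the divisor bound, and the small loss is placed on the lowest frequency. The underlying $L^4$ bound for sums over squares is classical; see [2].

In [5] the loss is absorbed by the decay of $\mu_n$. We have no such decay, and use instead the time regularity of $|\psi|^{2m}$. This is done in Sections 2 and 3. Trading space regularity for time regularity goes back to Kato [12]. The proof of Theorem 1.2 follows the pattern of [3, 13].

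#### 1.3.2. The global theory

Section 4 is a version of the $I$-method [9]. In place of a smoothed energy we use the autocorrelation $\langle\psi(t+h),\psi(t)\rangle$. After an explicit correction, its imaginary part has a derivative that is cubic in the time increments.

The defocusing sign gives an a priori $L^4$ bound for $\psi(\cdot,0)$, in the spirit of [11]. We then show that high frequencies evolve almost linearly over longer times, as in the long-time Strichartz estimates of Dodson [10]. Section 5 concludes the proofs. Theorem 1.4 follows from Theorem 1.1 by Bourgain's argument [4].

## 2. Preliminaries

### 2.1. Notations and counting estimates

We set $\hat f(\tau)=\int e^{it\tau}f(t)\,dt$, $f^+=f$ and $f^-=\bar f$. Fix $\eta\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$, and let $\eta_T=\eta(\cdot/T)$. Define
$$D(\tau)=\min\Big\{1+\min_n|\tau-n^2|,\ \langle\tau\rangle^{1/2}\Big\},\qquad \|q\|_{Z^{s,b}}=\|\langle\tau\rangle^{s/2}D^b\hat q\|_{L^2}.$$
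The function $D$ is Lipschitz and satisfies $D\ge1$.

**Lemma 2.1.** *For $\frac12<\gamma<1$, we have $\sum_n\langle\tau-n^2\rangle^{-\gamma}\lesssim D(\tau)^{1-2\gamma}$.*

*Proof.* The integers with $||n|-\sqrt{\tau_+}|\le2$ contribute $O(D^{-\gamma})$. Comparison with an integral bounds the remaining terms by $C\langle\tau\rangle^{1/2-\gamma}$. Both quantities are $O(D^{1-2\gamma})$. ∎

**Lemma 2.2.** *Let $R\ge1$, $\varepsilon>0$ and $0\le b\le\frac12$. Then*
$$\Big\|\sum_{|n|\le R}a_ne^{-itn^2}\Big\|_{L^4(0,1)}\lesssim R^\varepsilon\|a\|_{\ell^2}. \tag{2.1}$$
*If $\hat q$ is supported in $|\tau|\le R^2$, then*
$$\|q\|_{L^4}\lesssim R^{\frac12-b+\varepsilon}\|q\|_{Z^{0,b}},\qquad \|\hat q\|_{L^1}\lesssim R^{1-b+\varepsilon}\|q\|_{Z^{0,b}}. \tag{2.2}$$

*Proof.* Let $u_n$, $0\le n\le2R$, have Fourier support in $[0,1]$. Then $\|u_n\bar u_{n'}\|_2\lesssim\|u_n\|_2\|u_{n'}\|_2$, and orthogonality gives
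$$\Big\|\sum_ne^{-itn^2}u_n\Big\|_4^4\lesssim\sum_{k\in\mathbb Z}\Big(\sum_{n^2-n'^2=k}\|u_n\|_2\|u_{n'}\|_2\Big)^2\lesssim R^\varepsilon\Big(\sum_n\|u_n\|_2^2\Big)^2. \tag{2.3}$$
For $k\ne0$ we used Cauchy–Schwarz and the divisor bound. Taking all $u_n$ proportional to one fixed function gives (2.1).

For (2.2) we may take $b=\frac12$, since $D\lesssim R$. Consider the part of $q$ where $D\sim L$. On $|\tau|\lesssim L^2$, Bernstein's inequality bounds its $L^4$ norm by $L^{1/2}$ times its $L^2$ norm. Elsewhere, write $\tau=n^2+j+\tau'$, with $n^2$ the nearest square, $j$ an integer, $|j|\lesssim L$ and $\tau'\in[0,1)$. Apply (2.3) for each $j$, then Cauchy–Schwarz in $j$. Summing over the $O(\log 2R)$ dyadic values of $L$ gives the first bound. The second follows from $\int_{|\tau|\le R^2}D^{-1}\lesssim R\log 2R$. ∎

By Bernstein's inequality, a function $q$ as in (2.2) also satisfies
$$\|q\|_{L^r}\lesssim R^{\frac12-\frac2r+\varepsilon}\|q\|_{Z^{0,1/2}},\qquad r\ge4. \tag{2.4}$$

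We shall use the Christ–Kiselev lemma [8]: if an integral operator is bounded from $L^p(I)$ to $L^r(I)$ with $p<r$, then restricting its kernel to $t'<t$ multiplies the bound by at most $C_{p,r}$.

### 2.2. Function spaces

For $\psi=\sum a_n(t)e^{inx}$ and $G=\sum G_n(t)e^{inx}$, set
$$\|\psi\|_{\mathcal Z^s}=\Big\|\langle\tau\rangle^{\frac s2}D^{\frac12}\sum_n|\hat a_n|\Big\|_{L^2_\tau},\qquad \|G\|_{\mathcal N^{s,b}}=\Big\|\langle\tau\rangle^{\frac s2}D^{-b}\sup_n|\hat G_n|\Big\|_{L^2_\tau}.$$
Local versions are defined by restriction, and $X^s=\mathcal Z^s\cap C_b(\mathbb R;H^s)$. By (2.4), $\mathcal Z^s$ controls $\sup_x\|\psi(\cdot,x)\|_{L^4}$ if $s>0$, and $\sup_x\|\psi(\cdot,x)\|_{L^{4m}}$ if $s>s_c$.

Define
$$(\mathcal IG)_n(t)=\frac{\eta(t)}{2\pi}\int\frac{e^{-it\sigma}-e^{-itn^2}}{\sigma-n^2}\,\hat G_n(\sigma)\,d\sigma .$$
On $[-1,1]$, the function $\mathcal IG$ solves $i\partial_tu+\partial_x^2u=G$ with $u(0)=0$.

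**Lemma 2.3.** *Let $0<s<\frac32$ and $0<b<\frac12$. There is $c>0$ such that $u=\eta e^{it\partial_x^2}\psi_0+\mathcal IG$ satisfies, for all $R\ge1$,*
$$\|u\|_{X^s}+R^c\|(1-P_R)u\|_{\mathcal Z^{s/2}}\lesssim\|\psi_0\|_{H^s}+\|G\|_{\mathcal N^{s,b}}.$$

*Proof.* Let $g=\sup_n|\hat G_n|$ and $\alpha_n=|(\psi_0)_n|+\int g(\sigma)\langle\sigma-n^2\rangle^{-1}d\sigma$. Then $\sup_t|u_n|\lesssim\alpha_n$, and
$$|\hat u_n(\tau)|\lesssim\frac{\alpha_n}{\langle\tau-n^2\rangle^{10}}+\int\frac{g(\sigma)\,d\sigma}{\langle\tau-\sigma\rangle^{10}\langle\sigma-n^2\rangle}. \tag{2.5}$$
The weight defining $\mathcal Z^s$ changes by a factor at most $C\langle\tau-\sigma\rangle^2$ between $\sigma$ and $\tau$. Hence the first term contributes $O(\|\langle n\rangle^s\alpha_n\|_{\ell^2})$. Lemma 2.1 with $\gamma=\frac34+\frac b2$ gives $\sum_n\langle\sigma-n^2\rangle^{-1}\lesssim D^{-1/2-b}$, which controls the second term.

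We next bound the integral in $\alpha_n$. By Cauchy–Schwarz, the region $\langle\sigma\rangle\ge\langle n\rangle^2/4$ contributes to $\sum\langle n\rangle^{2s}\alpha_n^2$ at most
$$C\int\langle\sigma\rangle^sg^2\sum_n\langle\sigma-n^2\rangle^{-\gamma}d\sigma\lesssim\|G\|_{\mathcal N^{s,b}}^2.$$
In the remaining region, use $\langle\sigma-n^2\rangle\sim\langle n\rangle^2$ and $D^{2b}\le\langle\sigma\rangle^b$. Its contribution to $\langle n\rangle^s\alpha_n$ is at most
$$C\big(\langle n\rangle^{b-1}+\langle n\rangle^{s-2}\log(2+|n|)\big)\|G\|_{\mathcal N^{s,b}},$$
which is square summable. This proves the $X^s$ bound, including continuity in time.

Finally, restrict (2.5) to $|n|>R$ and lower $s$ to $s/2$. The first term gains $R^{-s/2}$, and so does the region $|\sigma|\ge R^2/2$ of the second. For $|\sigma|\le R^2/2$, we have $\sum_{|n|>R}\langle\sigma-n^2\rangle^{-1}\lesssim R^{-1}\lesssim R^{b-1/2}D^{-1/2-b}$. ∎

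## 3. Existence and uniqueness of solutions

### 3.1. Bilinear and multilinear estimates

The next lemma replaces the bilinear estimate of [5]. Its loss involves only the time frequency of the potential.

**Lemma 3.1.** *Let $\varepsilon>0$, and let $b<\frac12$ be close enough to $\frac12$. If $K\ge1$ and $\hat V$ is supported in $|\tau|\le K^2$, then*
$$\Big|\int Vu^\pm w^\pm\,dt\Big|\lesssim K^\varepsilon\|V\|_{L^2}\|u\|_{Z^{0,b}}\|w\|_{Z^{0,b}}.$$

*Proof.* The frequencies of $u$ and $w$ that interact differ in absolute value by at most $K^2$. Where they are $O(K^4)$, use Hölder's inequality and (2.2).

In the region $|\tau|\ge K^4$, consecutive squares are at least $K^2$ apart. Thus $\int_JD^{-4b}\lesssim1$ for each interval $J$ of length $O(K^2)$ in that region, and so
$$\|\hat u\|_{L^{4/3}(J)}\lesssim\|D^b\hat u\|_{L^2(J)}.$$
The same holds for $w$. Partition the region into intervals of length $K^2$. Each interacts with $O(1)$ others. Apply Young's inequality $L^2*L^{4/3}\subset L^4$ to each interacting pair, and sum by Cauchy–Schwarz. ∎

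**Proposition 3.2.** *For $s,s_0$ as in Theorem 1.1, there are $b\in(0,\frac12)$ and $\theta>0$ such that, for $0<T\le1$,*
$$\Big\|\eta_T\,\mu\prod_{j=1}^{2m+1}\psi_j^\pm\Big\|_{\mathcal N^{s,b}}\lesssim T^\theta\|\mu\|\sum_j\|\psi_j\|_{\mathcal Z^s}\prod_{i\ne j}\|\psi_i\|_{\mathcal Z^{s_0}}.$$

*Proof.* By density, we may assume that each $\psi_j$ has finitely many spatial modes. Define $q_j$ and $\zeta$ by
$$\hat q_j=\sum_n|\widehat{(\psi_j)_n}|,\qquad \hat\zeta(\tau)=T\langle T\tau\rangle^{-10}.$$
The time Fourier transform of every spatial coefficient of the product is bounded by $C\|\mu\|$ times that of $\zeta\prod q_j^\pm$. By duality, it suffices to estimate $\int\zeta\prod q_j^\pm\,\bar w\,dt$ for $\|w\|_{Z^{-s,b}}=1$.

Decompose $\zeta$, $q_j$ and $w$ dyadically in $\langle\tau\rangle^{1/2}$, at scales $K$, $N_j$ and $N_0$ respectively. By symmetry, assume $N_1=\max_{j\ge1}N_j$.

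**Case 1: $N_0\lesssim N_1$.** Since $s_0>s_c$, we can choose $r>4m$ with $\frac12-\frac2r<s_0$. Set $\frac1p=\frac12-\frac{2m}r$. The Hausdorff–Young inequality gives $\|\zeta_K\|_p\lesssim T^{1/(2p)}K^{-1/p}$. By (2.4), the function $V=\zeta_K\prod_{j\ge2}q_{j,N_j}^\pm$ satisfies, for some $c>0$,
$$\|V\|_2\lesssim T^{1/(2p)}(KN_2\cdots N_{2m+1})^{-c}\prod_{j\ge2}\|q_j\|_{Z^{s_0,1/2}}.$$
Apply Lemma 3.1 with $\varepsilon<c/2$, and sum over $K,N_2,\dots,N_{2m+1}$. What remains is
$$\sum_{N_0\lesssim N_1}(N_0/N_1)^s\|q_{1,N_1}\|_{Z^{s,1/2}}\|w_{N_0}\|_{Z^{-s,b}}\lesssim\|q_1\|_{Z^{s,1/2}}.$$

**Case 2: $N_0\gg N_1$.** Then $K\sim N_0$. Place $\hat\zeta_K$ in $L^\infty$ and all the other Fourier transforms in $L^1$, using (2.2). After summing over $N_j\le N_1\le N_0$, the factor multiplying the norms is at most
$$CT\langle TN_0^2\rangle^{-10}N_0^{\varepsilon}\max\big\{N_0^{s+1/2},\,N_0^{2-2m(s_0-s_c)}\big\}.$$
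Here $\varepsilon$ is as small as we wish if $b$ is close to $\frac12$. Both exponents in the maximum are less than $2$, so the sum over $N_0$ is $O(T^\theta)$. ∎

### 3.2. Proof of Theorem 1.1

Write $f(\psi)=|\psi|^{2m}\psi$ and
$$\Gamma\psi=\eta e^{it\partial_x^2}\psi_0+\mathcal I(\eta_T\mu f(\psi)).$$
Let $\|\psi_0\|_{H^{s_0}}\le R_0$ and $\|\psi_0\|_{H^s}\le R_1$. Give $X^s$ the norm $R_0^{-1}\|\cdot\|_{X^{s_0}}+R_1^{-1}\|\cdot\|_{X^s}$. Lemma 2.3 and Proposition 3.2 show that $\Gamma$ is a contraction of a ball of fixed radius, provided $T^\theta\|\mu\|R_0^{2m}$ is small. Since $\Gamma$ is polynomial, its fixed point is real-analytic in $\psi_0$.

For uniqueness, take two solutions with the same datum on $[0,T_0]$. Let $d_T$ be the $\mathcal Z^{s_0}([0,T])$ norm of their difference. Fix an extension $\Psi$ of the first solution, and let $w$ be an almost optimal extension of the difference from $[0,T]$. Then $\mathcal I(\eta_T\mu(f(\Psi)-f(\Psi-w)))$ also extends the difference. Hence $d_T\le CT^\theta d_T$, so $d_T=0$ for small $T$. Continuation proves part 1.

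The Galerkin approximation $\psi^R$ is the fixed point of $P_R\Gamma$. The contraction estimate gives
$$\|\psi^R-\psi\|_{X^s}\lesssim\|(1-P_R)\psi\|_{X^s}\to0.$$
Similarly, the error made by replacing $\mu$ with $\mu^j$ is controlled by $\|\mathcal I(\eta_T(\mu^j-\mu)f(\psi))\|_{X^s}$. This tends to zero by dominated convergence in the proof of Lemma 2.3. Both statements persist when the initial data converge in $H^s$, so they can be iterated. This proves part 2.

For real $\mu$, the Galerkin systems conserve mass and energy. Since $U$ is continuous on $H^1$, part 3 follows. ∎

### 3.3. Proof of Theorem 1.2

Let $\phi$ be a trigonometric polynomial and $\ell(r)=(e^{ir\partial_x^2}\phi)(0)$. Expand the solution with datum $\lambda\phi$ in powers of $\lambda\in\mathbb R$. Pairing the coefficient of $\lambda^{2m+1}$ with $e^{it\partial_x^2}\phi$ gives $-i\kappa\int_0^t|\ell|^{2m+2}$. A $C^{2m+1}$ extension would therefore imply
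$$\Big|\int_0^t|\ell|^{2m+2}\Big|\lesssim\|\phi\|_{H^s}^{2m+1}\|\phi\|_{H^{-s}}. \tag{3.1}$$

For $\phi=\sum_{N\le n\le2N}e^{inx}$, we have $|\ell(r)|\gtrsim N$ when $|r|\ll N^{-2}$. Thus (3.1) yields $N^{2m}\lesssim N^{2ms+m+1}$, which forces $s\ge s_c$.

For $m=1$ and $s=0$, take $\phi=\sum_{n=1}^Ne^{inx}$. The function $|\ell|$ is even. Integrate $|\ell|^4$ against the triangle function supported in $[-|t|,|t|]$, whose Fourier transform is nonnegative. This gives
$$\Big|\int_0^t|\ell|^4\Big|\gtrsim|t|\,\#\{1\le n_j\le N:\ n_1^2+n_2^2=n_3^2+n_4^2\}\gtrsim|t|N^2\log N.$$
The last step uses the classical asymptotic $\sum_{k\le x}r_2(k)^2\sim4x\log x$, where $r_2$ counts representations as a sum of two squares [15]. This contradicts (3.1). ∎

## 4. An almost conservation law

In this section $m=1$, $\mu=\delta$ and $\frac13<s<\frac12$. We consider an $H^1$ solution. It is global and bounded in $H^1$ by Theorem 1.1, and it satisfies
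$$i\dot a_n=n^2a_n+F,\qquad q=\sum_na_n,\qquad V=|q|^2,\qquad F=Vq.$$
Constants may depend on an upper bound for $\|\psi(0)\|_{H^s}$, but not on the $H^1$ norm. Fix $1-s<\alpha<\frac23$ and $0<\nu<1-\frac32\alpha$. Set
$$M=N^\alpha,\qquad \|\psi\|_N^2=\sum_n\min\{n^2,N^{2-2s}|n|^{2s}\}\,|a_n|^2.$$

**Proposition 4.1.** *Fix $A\ge1$. Let $N$ be sufficiently large and $0\le T\le N$. Suppose that*
$$\|\psi(t)\|_N\le M\ \text{ for }|t|\le T+1,\qquad \|\psi(t)\|_{H^s}\le N\langle t\rangle^A\ \text{ for all }t.$$
*Then $\|\psi(t)\|_N^2\lesssim N^{2-2s}+(1+T)M^2N^{-\nu}$ for $|t|\le T$.*

### 4.1. Conventions

For $|t|\le T+1$, the hypotheses give $\|(1-P_K)\psi(t)\|_2\lesssim c(K)$, where
$$c(K)=\begin{cases}\min\{1,M/K\},&K\le N,\\ (M/N)(N/K)^s,&K\ge N.\end{cases}$$
We write
$$c_h=c(|h|^{-1/2}),\qquad \Delta_hf=f(\cdot+h)-f,\qquad g_h=\Delta_hq,\qquad \Lambda_h=|q|+|q(\cdot+h)|.$$
In particular $|\Delta_hF|\lesssim\Lambda_h^2|g_h|$. We always take $|h|\le10^{-2}$.

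The notation $X\lessapprox Y$ means $X\le C_\varepsilon(NK)^\varepsilon Y$ for every $\varepsilon>0$ and all $N\ge N_0(\varepsilon)$. Here $K$ is the frequency parameter of the estimate, with $K=|h|^{-1/2}$ for increments.

Covering a unit interval by local existence intervals and using Lemma 2.3, we obtain
$$\|q\|_{L^4(t,t+1)}+R^c\|q-P_R\psi(\cdot,0)\|_{L^4(t,t+1)}\lesssim(N\langle t\rangle)^C. \tag{4.1}$$
We use this crude bound in two ways.

- If $R$ is a large fixed power of $NK$, the modes $|n|>R$ contribute $O((NK)^{-100})$ to $q$ in $L^4$ and to $\psi$ in $L^2$.
- Our convolution kernels are Schwartz functions of width $K^{-2}\le1/M$. Their tails outside $[-10^{-2},10^{-2}]$ also contribute $O((NK)^{-100})$.

These errors are smaller than every bound below, and we omit them. Each of the finitely many steps shortens the time range $[-T-1,T+1]$ by a small fixed amount.

Finally, let $i\dot u_n=n^2u_n+G$ on $I=[t_0,t_1]$, with $|I|\le1$. By (2.1), its dual and the Christ–Kiselev lemma, the function $w=P_R(u-e^{i(t-t_0)\partial_x^2}u(t_0))$ satisfies
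$$\|w(\cdot,0)\|_{L^4(I)}+\|w\|_{L^\infty(I;L^2)}\lesssim R^\varepsilon\|G\|_{L^{4/3}(I)}. \tag{4.2}$$

### 4.2. The modified energy

Let $C_h(t)=\sum_na_n(t+h)\overline{a_n(t)}$. The equation gives $\dot C_h=-i(\Delta_hV)\,q(\cdot+h)\bar q$. Also
$$2\operatorname{Re}\big(q(\cdot+h)\bar q\big)=V(\cdot+h)+V-|g_h|^2.$$
Consequently
$$E_h(t):=-\operatorname{Im}C_h(t)-\frac12\int_t^{t+h}V^2\qquad\text{satisfies}\qquad \dot E_h=-\frac12(\Delta_hV)|g_h|^2. \tag{4.3}$$
We define
$$\mathcal E(t)=N^{2-2s}\int_0^{N^{-2}}E_h(t)\,h^{-1-s}\,dh.$$
For $0<h\le N^{-2}$ we have $N^{2-2s}h^{-s}c_h^2=M^2$. Therefore, for $a>0$ and small $\varepsilon$,
$$N^{2-2s}\int_0^{N^{-2}}c_h^{2+a}\,h^{-1-s-\varepsilon}\,dh\lesssim N^{2\varepsilon}M^2(M/N)^a. \tag{4.4}$$

**Lemma 4.2.** *We have $\|\Delta_h\psi(t)\|_2\lessapprox c_h$. Moreover,*
$$\|\psi(t)\|_N^2\lesssim\mathcal E(t)+M^2N^{-\nu},\qquad \mathcal E(0)\lesssim N^{2-2s}+M^2N^{-\nu}.$$

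*Proof.* Take $h>0$, set $K=h^{-1/2}$, and fix a small $\varepsilon_1>0$. Suppose first that $K\ge M^{1+\varepsilon_1}$. Then $c(K)$ is bounded by a negative power of $NK$.

Let $\ell(r)=\sum_na_n(t)e^{-irn^2}$. Use Cauchy–Schwarz on the dyadic blocks below $K$, and (2.1) on those above $K$. This gives
$$\|\ell\|_{L^4(0,h)}\lessapprox K^{-1/2}\sum_{K'\le K}K'^{1/2}c(K')+c(K)\lesssim(M/K)^{1/2}+c(K)\lesssim c_h^{1/2}.$$
By (4.2) and a continuity argument in the length of the interval,
$$\|q(t+\cdot)\|_{L^4(0,h)}\lessapprox c_h^{1/2},\qquad \|q(t+\cdot)-\ell\|_{L^4(0,h)}\lessapprox c_h^{3/2}. \tag{4.5}$$
Summing the bound $\min\{1,hK'^2\}c(K')$ over dyadic $K'$, we also get
$$\|(e^{ih\partial_x^2}-1)\psi(t)\|_2+\|\ell(\cdot-h)-\ell\|_{L^4(0,h)}\lessapprox c_h. \tag{4.6}$$
Together with (4.2), these estimates give $\|\Delta_h\psi\|_2\lessapprox c_h$. If $K\le M^{1+\varepsilon_1}$, mass conservation gives $\|\Delta_h\psi\|_2\lesssim M^{\varepsilon_1}c_h$. Since $\varepsilon_1$ is arbitrary, the first claim follows.

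Now let $h\le N^{-2}$. Duhamel's formula gives
$$E_h(t)=\sum_n\sin(n^2h)|a_n(t)|^2+\frac12\int_t^{t+h}V^2+\operatorname{Re}\int_0^hF(t+r)\,\overline{\big(\ell(r-h)-q(t+r)\big)}\,dr.$$
By (4.5) and (4.6), the last term is $\lessapprox c_h^{5/2}$ in absolute value. By (4.4), it contributes $O(M^2N^{-\nu})$ to $\mathcal E$, because $\nu<\frac{1-\alpha}2$.

The first term contributes a quantity comparable to $\|\psi(t)\|_N^2$, since
$$\int_0^yx^{-1-s}\sin x\,dx\sim\min\{y^{1-s},1\}.$$
The second term is nonnegative, which proves the lower bound on $\mathcal E(t)$.

At $t=0$ we may replace $c(K')$ by $CK'^{-s}$ in the estimate of $\ell$. Then (4.5) yields $\int_0^hV^2\lessapprox h^{2s}+c_h^6$. This and (4.4) give the bound on $\mathcal E(0)$. ∎

### 4.3. An a priori bound for the trace

Let $\|f\|_{[p]}$ be the supremum of $\|f\|_{L^p(I)}$ over intervals $I$ of length $1/M$ in the time range under consideration.

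**Lemma 4.3.** *We have $\|q\|_{[4]}\lessapprox1$ and $\|g_h\|_{[4]}+\|\Delta_hF\|_{[4/3]}\lessapprox c_h$.*

*Proof.* **Step 1: increments.** Let $|I|\le1$ and $J=\int_I\Lambda_h^4$. Divide $I$ into $\lessapprox1+J$ intervals on which $R^\varepsilon\|\Lambda_h\|_4^2$ is small. On each, apply (2.1) and (4.2) to $u=\Delta_h\psi$. Lemma 4.2 bounds the initial value, and the source term can be absorbed. Summing, we obtain
$$\|g_h\|_{L^4(I)}\lessapprox(1+J)^{1/4}c_h,\qquad \|\Delta_hF\|_{L^{4/3}(I)}\lessapprox(1+J)^{3/4}c_h. \tag{4.7}$$
It remains to bound $\|q\|_{[4]}$.

**Step 2: a resolvent bound.** Let $L=M^{1+\varepsilon_1}\le N$ and $|I|=1/L$. Choose a cutoff $\chi$ equal to $1$ on $I$, supported in $2I$, with $|\chi'|\lesssim L$. Set $u_n=\chi a_n$, $p=\chi q$ and $f=\chi F$. With $z=\tau+iL$,
$$(z-n^2)\hat u_n=\hat f+r_n,\qquad r_n=i\widehat{\chi'a_n}+iL\hat u_n.$$
By mass conservation, $B(\tau)=\|\hat u\|_{\ell^2}+L^{-1}\|r\|_{\ell^2}$ satisfies $\int B^2\,d\tau\lesssim1/L$. Put
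$$k=\sum_n(z-n^2)^{-1},\qquad \Sigma=\sum_n|z-n^2|^{-2}.$$
Then $|\hat f|\Sigma^{1/2}\le B$ and $|\hat p-k\hat f|\le L\Sigma^{1/2}B$.

Let $\lambda=L+4|\tau|^{1/2}$. We claim that
$$\operatorname{Re}k\lesssim\lambda\log(2+|\tau|)\,\Sigma.$$
The terms with $n^2\ge\tau-\lambda$ contribute at most $\lambda\Sigma$. The others occur only if $\tau>\lambda$, and contribute $O(\tau^{-1/2}\log(2+\tau))$. In that case at least $\lambda/(4\sqrt\tau)$ squares lie in $[\tau-\lambda,\tau]$, so $\Sigma\gtrsim(\lambda\sqrt\tau)^{-1}$. This proves the claim. It follows that
$$\operatorname{Re}\big(\overline{\hat f}\,\hat p\big)\lesssim(L+|\tau|^{1/2})\log(2+|\tau|)\,B^2. \tag{4.8}$$

**Step 3: absorption.** Let $\omega$ be the triangular probability density on $[-L^{-2},L^{-2}]$. Then
$$0\le\hat\omega\lesssim\min\{1,L^4/\tau^2\},\qquad 1-\hat\omega(\tau)=\frac12\int|e^{ih\tau}-1|^2\omega(h)\,dh.$$
The defocusing sign means that $\bar fp=\chi^2|q|^4$. Plancherel's theorem therefore gives
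$$\int\chi^2|q|^4=\frac1{2\pi}\int\hat\omega\operatorname{Re}\big(\overline{\hat f}\hat p\big)\,d\tau+\frac12\int\omega(h)\operatorname{Re}\int\overline{\Delta_hf}\,\Delta_hp\,dt\,dh.$$
By (4.8), the first term is at most $C\log N$. For the second, use (4.7) and $c_h+|\Delta_h\chi|\lesssim c(L)=M^{-\varepsilon_1}$. For large $N$ we obtain
$$\int_I|q|^4\le C\log N+\frac16\Big(1+\int_{3I}|q|^4\Big).$$

Take the supremum over $I$ and iterate $\lfloor L/1000\rfloor$ times. The remainder is at most $2^{-\lfloor L/1000\rfloor}N^C$ by (4.1). Hence $\int_I|q|^4\lesssim\log N$. Since $\varepsilon_1$ is arbitrary, $\|q\|_{[4]}\lessapprox1$, and (4.7) gives the other bounds. ∎

### 4.4. Improved estimates at high frequency

Decompose $q=\sum_Kq_K$ by smooth Littlewood–Paley projections **in time**, with $K\in M^{1/2}2^{\mathbb N}$. The lowest piece has spectrum in $|\tau|\le2M$, and the others in $K^2/4\le|\tau|\le2K^2$. Define $\psi_K$ and $F_K$ in the same way.

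Except for the lowest piece, the projection is an average of increments:
$$f_K=\int\phi_K(h)\Delta_hf\,dh,\qquad \phi_K(h)=K^2\phi(K^2h),$$
with $\phi$ Schwartz. Since $c_h\lesssim c(K)(1+|h|K^2)$, Lemmas 4.2 and 4.3 give, for every $K$,
$$\sup_t\|\psi_K(t)\|_2+\|q_K\|_{[4]}+\|F_K\|_{[4/3]}\lessapprox c(K). \tag{4.9}$$

For $K>M^{1/2}$, write $q_K=v_K+e_K$, where $v_K$ is the trace of the modes $K/4\le|n|\le4K$ of $\psi_K$. The other modes satisfy $|\tau-n^2|\gtrsim K^2+n^2$ on the spectrum of $\psi_K$. Thus $e_K$ is the convolution of $F_K$ with a kernel bounded by $C_jK\langle K^2t\rangle^{-j}$ for every $j$. Young's inequality gives
$$\|e_K\|_{[4]}+K^{1/2}\|e_K\|_{[2]}\lesssim\|F_K\|_{[4/3]}. \tag{4.10}$$

The squares that occur in $v_K$ are separated by at least $K/2$. The standard upper bound for separated exponentials gives, on any interval $W$,
$$\int_W\Big|\sum_{K/4\le|n|\le4K}b_ne^{-itn^2}\Big|^2dt\lesssim(|W|+K^{-1})\|b\|_{\ell^2}^2. \tag{4.11}$$
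Combine this with the dual of (2.1), the Christ–Kiselev lemma, (4.9) and (4.10). We get
$$\|q_K\|_{L^2(W)}^2\lessapprox(|W|+K^{-1})\,c(K)^2\qquad\text{for }|W|\le1/M,\ K>M^{1/2}. \tag{4.12}$$

Set $\beta(K)=1$ for $K\le M$. For $K\ge M$, set $K_*=\min\{K,M^{3/2}\}$ and $\beta(K)=M/K_*$. Note that $K_*\le N$. Write $\beta_h=\beta(|h|^{-1/2})$.

**Lemma 4.4.** *Let $K\ge M$. Suppose that $\|v\|_{[4]}\le1$, and that $\|v\|_{L^2(W)}^2\le1/K_*$ whenever $|W|\le1/K_*$. Then $\|qv\|_{[2]}^2\lessapprox\beta(K)$.*

*Proof.* The pieces with $K'>K_*$ are handled by Hölder's inequality:
$$\sum_{K'>K_*}\|q_{K'}v\|_{[2]}\lessapprox c(K_*)=\beta(K).$$
For $K'\le K_*$, split an interval $I$ of length $1/M$ into intervals $W$ of length comparable to $1/K_*$. The Sobolev and Bernstein inequalities yield
$$\|q_{K'}v\|_{L^2(I)}^2\lesssim\frac1{K_*}\sum_W\|q_{K'}\|_{L^\infty(W)}^2\lesssim\Big(1+\frac{K'^2}{K_*}\Big)\|q_{K'}\|_{[2]}^2.$$
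By (4.9) and Hölder's inequality, $\|q_{K'}\|_{[2]}^2\lessapprox M^{-1/2}\le\beta(K)$. We also have $K'^2\|q_{K'}\|_{[2]}^2\lessapprox M$. This follows from the preceding bound for the lowest piece, and from (4.12) for the others. Summing the $O(\log N)$ pieces completes the proof. ∎

**Lemma 4.5.** *For every interval $I_0\subset[-T,T]$ of length at most $1$,*
$$\|\Lambda_hg_h\|_{L^2(I_0)}\lessapprox(M\beta_h)^{1/2}c_h,\qquad \|g_h\|_{L^4(I_0)}\lessapprox(M\beta_h)^{1/4}c_h.$$

*Proof.* The function $\Delta_hq_K$ is a superposition of translates of $q_K$, with total weight $O(\min\{1,|h|K^2\})$. For $K\ge M$, apply Lemma 4.4 to these translates, using (4.9) and (4.12). For $K<M$, use Hölder's inequality. We obtain
$$\|\Lambda_hg_h\|_{[2]}\lessapprox\sum_KK^\varepsilon\min\{1,|h|K^2\}\,\beta(K)^{1/2}c(K)\lessapprox\beta_h^{1/2}c_h. \tag{4.13}$$
This proves the first estimate.

For the second, it suffices to show that
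$$\|q_K\|_{L^4(I_0)}\lessapprox(M\beta(K))^{1/4}c(K), \tag{4.14}$$
and to sum over $K$ as in (4.13). For $K\le M$, this follows from (4.9). Let $K>M$ and $\beta=\beta(K)$. We shall use
$$\beta_h^{1/2}c_h\lesssim\beta^{1/2}c(K)(1+|h|K^2). \tag{4.15}$$

By (4.13), Hölder's inequality gives $\|\Delta_hF\|_{[4/3]}\lessapprox\beta_h^{1/2}c_h$. Hence $\|F_K\|_{[4/3]}\lessapprox\beta^{1/2}c(K)$. By (4.10), $e_K$ satisfies (4.14).

To treat $v_K$, let $I'$ be an interval of length $1/(M\beta)$. Let $\mathcal Tb$ denote the sum in (4.11). By (2.1), (4.11) and Lemma 4.4, the operators
$$\mathcal T:\ell^2\to L^4(I'),\qquad \Lambda_h\mathcal T:\ell^2\to L^2(I')$$
have norms $\lessapprox1$, uniformly in $h$. Write $\Delta_hF=\Lambda_hG_h$, with $|G_h|\lesssim\Lambda_h|g_h|$. By (4.13),
$$\|G_h\|_{L^2(I')}\lessapprox\beta^{-1/2}\beta_h^{1/2}c_h.$$
Insert $F_K=\int\phi_K(h)\Lambda_hG_h\,dh$ into Duhamel's formula for $v_K$, and apply the Christ–Kiselev lemma to $\mathcal T(\Lambda_h\mathcal T)^*$. With (4.15), this gives
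$$\|v_K\|_{L^4(I')}\lessapprox c(K)+\int|\phi_K(h)|\,\|G_h\|_{L^2(I')}\,dh\lessapprox c(K).$$
Since $O(M\beta)$ such intervals cover $I_0$, we obtain (4.14). ∎

### 4.5. Proof of Proposition 4.1

For $0<h\le N^{-2}$ we have $\beta_h=M^{-1/2}$. By (4.3) and Lemma 4.5,
$$\int_{I_0}|\dot E_h|\le\|\Lambda_hg_h\|_{L^2(I_0)}\|g_h\|_{L^4(I_0)}^2\lessapprox M^{1/2}c_h^3.$$
Integrating in $h$ with (4.4), we find, for $|t|\le T$,
$$|\mathcal E(t)-\mathcal E(0)|\lessapprox(1+T)M^2\,\frac{M^{3/2}}N.$$
Since $M^{3/2}/N=N^{\frac32\alpha-1}$ and $\nu<1-\frac32\alpha$, Lemma 4.2 gives the result. ∎

## 5. Proofs of Theorems 1.3 and 1.4

*Proof of Theorem 1.3.* Multiplying $\psi$ by $\sqrt\kappa$, we may assume $\kappa=1$. By Theorem 1.1(1), it suffices to treat $\frac13<s<\frac12$.

First take an $H^1$ solution. As a function of $N$, the quantity $\|\psi(t)\|_N$ is nondecreasing, while $N^{s-1}\|\psi(t)\|_N$ is nonincreasing. Define
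$$N(t)=\inf\{N\ge1:\ \|\psi(t)\|_N\le N^\alpha\}.$$
Since $\alpha>1-s$, the defining inequality holds for every $N\ge N(t)$. The function $N(t)$ is bounded because the solution is bounded in $H^1$.

Let $A=2/\nu$ and $N_*=\sup_tN(t)\langle t\rangle^{-A}$. Choose $t_*$ with $N(t_*)\ge\frac12N_*\langle t_*\rangle^A$, and set
$$N=N_*(3\langle t_*\rangle)^A,\qquad T=|t_*|.$$
Then $N(t)\le N$ for $|t|\le T+1$, and $N(t)\le N\langle t\rangle^A$ for all $t$. Also $1+T\le2N^{\nu/2}$. If $N$ is large, Proposition 4.1 applies and gives
$$\|\psi(t_*)\|_N^2\lesssim N^{2-2s}+N^{2\alpha-\nu/2}.$$
On the other hand, $N'=N(t_*)/2$ is comparable to $N$ and violates the defining inequality. Therefore
$$\|\psi(t_*)\|_N\ge\|\psi(t_*)\|_{N'}>N'^\alpha\gtrsim N^\alpha.$$
These two bounds are incompatible for large $N$. Hence $N_*$ is bounded in terms of $\|\psi(0)\|_{H^s}$, and
$$\|\psi(t)\|_{H^s}\lesssim\langle t\rangle^{\alpha A}.$$

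For $\psi_0\in H^s$, apply this to the data $P_R\psi_0$. By continuous dependence, the same bound holds throughout the lifespan of the solution with datum $\psi_0$. Theorem 1.1(1) then shows that this solution is global. ∎

*Proof of Theorem 1.4.* Fix $s_c<s<\frac12$. Let $\Phi_t^R$ be the Galerkin flow on the modes $|n|\le R$ and the free flow on the other modes. By Liouville's theorem and the conservation laws, it preserves
$$\rho_R=Z_R^{-1}e^{-U\circ P_R}\,\mathsf g.$$
Under $\mathsf g$, the variance of $(1-P_R)\psi(x)$ tends to zero uniformly in $x$. Hence $U\circ P_R\to U$ in $L^1(\mathsf g)$. Since $U\ge0$, we have $\rho_R\le C\mathsf g$ and $\rho_R\to\rho$ in total variation.

The local theory is uniform in $R$. If $\|\psi_0\|_{H^s}\le B$ with $B\ge1$, then $\|\Phi_t^R\psi_0\|_{H^s}\le CB$ for $|t|\le cB^{-C}$. Invariance and the Gaussian tail bound give
$$\rho_R\Big(\sup_{|t|\le T}\|\Phi_t^R\psi_0\|_{H^s}>CB\Big)\lesssim(1+T)B^Ce^{-cB^2}.$$
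By Fatou's lemma, for $\rho$-almost every $\psi_0$ and every integer $T$,
$$\liminf_{R\to\infty}\ \sup_{|t|\le T}\|\Phi_t^R\psi_0\|_{H^s}<\infty.$$
By Theorem 1.1(2), the solution with datum $\psi_0$ obeys the same bound on the part of its lifespan inside $[-T,T]$. It is therefore global, and $\Phi_t^R\psi_0\to\psi(t)$ for every $t$.

Finally, let $\varphi$ be bounded and continuous on $H^s$. Passing to the limit in $\int\varphi\circ\Phi_t^R\,d\rho_R=\int\varphi\,d\rho_R$ proves that $\rho$ is invariant. ∎
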